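\documentclass[runningheads,orivec,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Def}{\mathrel{\mathop:}=}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\mat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\wloop}[2]{\textbf{while} \quad #1 \quad \textbf{do} \quad #2 \quad \textbf{end}}
\newenvironment{myproof}{\noindent{\it Proof.}}{\qed\medskip}

\title{A Short Decidability Proof for\\ Constant Runtime of Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Decidability Proof for Constant Runtime of Linear Loops}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A linear single-path loop
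  \[
    \wloop{\varphi}{\vec{x} \gets A\vec{x} + \vec{b}}
  \]
  has constant runtime if a single number bounds its iterations on all inputs.
  Frohn, Giesl, Giesl, and Lommen showed that this property is decidable over $\RR$ and $\QQ$ whenever all eigenvalues of $A$ are real.
  We give a much shorter proof, which makes no assumption on the eigenvalues.
  After homogenizing the loop, we repeatedly delete an inequation from the guard, where each deletion is justified by the solution of a linear program.
  The runtime is constant iff a strict inequation is left in the end.
  Correctness follows from two short lemmas, without closed forms or root counting.
  The same ideas decide the problem over $\ZZ$ for arbitrary integer matrices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper is about recognizing the linear loops whose number of iterations has a bound that is independent of the input.

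\begin{example}[Leading Example]
  \label{ex:leading}
  The loop
  \[
    \wloop{0 < x \leq y}{\mat{x \\ y} \gets \mat{2 & 0 \\ 0 & 1}\mat{x \\ y} + \mat{0 \\ -1}}
  \]
  terminates, because $y$ is decremented and has to stay positive.
  We will see that its runtime is not constant, by deleting its inequations one after the other.
\end{example}

A loop with constant runtime can be replaced by finitely many copies of its body, so it can be verified without invariants or approximations.
The problem is also related to the existence of multiphase-linear ranking functions \cite{BDG19}.
Frohn, Giesl, Giesl, and Lommen \cite{FGGL26} proved that it is decidable over $\RR$ and $\QQ$ if the update matrix has only real eigenvalues.
Their proof removes negative eigenvalues, computes closed forms, and bounds the number of real roots of these closed forms.
It then restricts the guard to finitely many equidistant iterations and applies Fourier-Motzkin elimination with coefficients that are poly-exponential in the distance.

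None of these steps is needed in our proof.
Suppose that moving the input in some direction increases the value of one inequation in every iteration, and never decreases the values of the others.
Then this inequation is irrelevant: on any \emph{finite} number of iterations, we can satisfy it by moving far enough.
We only look for directions of an especially simple kind, which we call \emph{witnesses}.
If no witness is left, then a fixed point argument shows that the answer can be read off the guard.

\paragraph{Contributions:}
Sect.~\ref{sec:preliminaries} fixes the notation and lists the textbook facts that we use.
Sect.~\ref{sec:reals} contains the new proof of the main theorem of \cite{FGGL26}.
It also covers complex eigenvalues, which were left open there.
Sect.~\ref{sec:integers} is an addition that is not needed for this proof: it treats all loops over $\ZZ$, where \cite{FGGL26} requires eigenvalues from $\{-1,0,1\}$.
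We describe the origins of our tools in Sect.~\ref{sec:related} and conclude in Sect.~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

As in \cite{FGGL26}, a \emph{linear loop} has the form
\begin{equation}
  \label{eq:loop}
  \tag{\textsc{Loop}}
  \wloop{\varphi}{\vec{x} \gets A\vec{x} + \vec{b}}
\end{equation}
with $A \in \QQ^{d \times d}$ and $\vec{b} \in \QQ^d$.
The guard $\varphi$ is a finite conjunction of \emph{strict} inequations $t > 0$ and \emph{weak} inequations $t \geq 0$, where each $t$ is an affine function of $\vec{x}$ with rational coefficients.
Let $\up(\vec{x}) \Def A\vec{x} + \vec{b}$ and $\NN \Def \{0,1,2,\ldots\}$.
An input $\vec{x}$ \emph{survives $N$ steps} if $\up^n(\vec{x})$ satisfies $\varphi$ for all $0 \leq n \leq N$.
The loop has \emph{constant runtime} if there is an $N \in \NN$ such that no input survives $N$ steps.
Inputs range over $\RR^d$ unless stated otherwise.

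We \emph{homogenize} \eqref{eq:loop} in the usual way \cite{Tiwari04}.
So we add a variable $z$ that is never changed, multiply $\vec{b}$ and all constant terms of the guard by $z$, and add $z > 0$ to the guard.
Then $(\vec{x},z)$ survives $N$ steps of the new loop iff $z > 0$ and $\vec{x}/z$ survives $N$ steps of the old one.
Hence, it is enough to study loops
\begin{equation}
  \label{eq:hom}
  \tag{\textsc{Hom}}
  \wloop{\textstyle\bigwedge_{i=1}^m \vec{c}_i\vec{x} \sim_i 0}{\vec{x} \gets M\vec{x}}
\end{equation}
with $M \in \QQ^{k \times k}$, $m \geq 0$, and ${\sim_i} \in \{>,\geq\}$.
Let $C \in \QQ^{m \times k}$ be the matrix with the rows $\vec{c}_1,\ldots,\vec{c}_m$.
Vectors are compared componentwise.

We use three standard facts.
\begin{description}
  \item[Cayley-Hamilton Theorem.]
    The characteristic polynomial $\chi$ of $M$ satisfies $\chi(M) = 0$.
    So if $CM^n\vec{x} = \vec{0}$ holds for all $n < k$, then it holds for all $n \in \NN$.
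  \item[Linear Inequations.]
    It is decidable whether a finite system of strict and weak linear inequations with real algebraic coefficients has a real solution.
    If the coefficients are rational and there is a real solution, then there is a rational one.
    (Both hold since variable elimination works over any ordered field, see, e.g., \cite{Schrijver86}.)
  \item[Brouwer's Theorem.]
    If $\Delta$ is a non-empty, compact, and convex subset of a finite-dimensional real vector space, then every continuous map $\Delta \to \Delta$ has a fixed point.
\end{description}

\section{Loops with Arbitrary Eigenvalues}
\label{sec:reals}

We define witnesses in Sect.~\ref{sec:witnesses}.
Sect.~\ref{sec:delete} shows that a witness allows us to delete an inequation, and Sect.~\ref{sec:nowitness} deals with loops that have no witness.
The decision procedure in Sect.~\ref{sec:decide} combines these two cases.

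\subsection{Witnesses}
\label{sec:witnesses}

A witness is a vector that behaves like an eigenvector as far as the guard can tell.

\begin{definition}[Witness]
  \label{def:witness}
  A vector $\vec{v} \in \RR^k$ is a \emph{witness} for $(C,M)$ if $C\vec{v} \geq \vec{0}$, $C\vec{v} \neq \vec{0}$, and there is a real number $\lambda > 0$ with
  \[
    CM^n\vec{v} = \lambda^n C\vec{v} \qquad \text{for all $n \in \NN$.}
  \]
\end{definition}

Here, $\lambda$ must be an eigenvalue of $M$, because $\chi(\lambda)\,C\vec{v} = C\chi(M)\vec{v} = \vec{0}$.
Moreover, the equations in Def.~\ref{def:witness} are equivalent to $CM^n(M\vec{v} - \lambda\vec{v}) = \vec{0}$ for all $n \in \NN$, and by Cayley-Hamilton it suffices to require this for $n < k$.
As witnesses can be scaled, a witness with $\vec{c}_i\vec{v} > 0$ exists iff the linear system
\begin{equation}
  \label{eq:lp}
  \tag{\textsc{LP}}
  C\vec{v} \geq \vec{0}, \qquad \vec{c}_i\vec{v} = 1, \qquad CM^n(M\vec{v} - \lambda\vec{v}) = \vec{0} \quad (0 \leq n < k)
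\end{equation}
is solvable for one of the at most $k$ positive eigenvalues $\lambda$ of $M$.
These eigenvalues are algebraic and can be computed.
So we can decide whether such a witness exists.

\begin{example}[Witnesses, Ex.~\ref{ex:leading} cont.]
  \label{ex:witness}
  Homogenization yields
  \[
    \wloop{x > 0 \land y - x \geq 0 \land z > 0}{\mat{x \\ y \\ z} \gets \mat{2x \\ y - z \\ z}}.
  \]
  The vector $(0,1,0)$ is a witness with $\lambda = 1$.
  On this input, the three left-hand sides of the guard have the values $0$, $1$, and $0$ in every iteration.
\end{example}

\subsection{Deleting Inequations}
\label{sec:delete}

\begin{lemma}[Deletion]
  \label{lem:delete}
  Let $\vec{v}$ be a witness for $(C,M)$ with $\vec{c}_i\vec{v} > 0$.
  Then \eqref{eq:hom} has constant runtime iff it has constant runtime after deleting its $i$-th inequation.
\end{lemma}
\begin{myproof}
  An input that survives $N$ steps still does so after the deletion.
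  Conversely, let $\vec{x}$ survive $N$ steps after the deletion.
  For $t \geq 0$, we have
  \[
    CM^n(\vec{x} + t\vec{v}) = CM^n\vec{x} + t\lambda^n C\vec{v}.
  \]
  As $C\vec{v} \geq \vec{0}$, the input $\vec{x} + t\vec{v}$ satisfies the remaining inequations for $n = 0,\ldots,N$.
  As $\lambda^n\vec{c}_i\vec{v} > 0$, it also satisfies the $i$-th inequation for these finitely many $n$ once $t$ is large enough.
  So it survives $N$ steps of \eqref{eq:hom}.
\end{myproof}

\begin{example}[Deletion, Ex.~\ref{ex:witness} cont.]
  \label{ex:delete}
  The witness $(0,1,0)$ deletes $y - x \geq 0$.
  Afterwards, $(1,0,0)$ is a witness with $\lambda = 2$, which deletes $x > 0$.
  Finally, $(0,0,1)$ is a witness with $\lambda = 1$, which deletes $z > 0$.
  This last vector is not an eigenvector, but the remaining guard does not see that $y$ changes.
  Now the guard is empty, so the runtime of Ex.~\ref{ex:leading} is not constant.
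\end{example}

\subsection{Loops without Witnesses}
\label{sec:nowitness}

If there is no witness, then the values $CM^n\vec{x}$ can only stay non-negative for a long time by becoming zero.

\begin{lemma}[No Witness]
  \label{lem:nowitness}
  If $(C,M)$ has no witness, then there is an $N \geq k$ such that for all $\vec{x} \in \RR^k$,
  \[
    CM^n\vec{x} \geq \vec{0} \;\text{ for all } 0 \leq n \leq N \qquad \text{implies} \qquad CM^k\vec{x} = \vec{0}.
  \]
\end{lemma}
\begin{myproof}
  Let $V \Def M^k\RR^k$.
  The chain $\RR^k \supseteq M\RR^k \supseteq M^2\RR^k \supseteq \cdots$ is stationary after at most $k$ steps, so $MV = V$.
  Consider the finite-dimensional space
  \[
    W \Def \{ (CM^n\vec{v})_{n \in \NN} \mid \vec{v} \in V \}
  \]
  of sequences, and the shift $\sigma(w_0,w_1,\ldots) \Def (w_1,w_2,\ldots)$.
  Since $MV = V$, the linear map $\sigma$ sends $W$ onto $W$.
  Thus, it is injective on $W$.
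  Let $\norm{w}$ be the sum of the absolute values of all entries of $w_0,\ldots,w_{k-1}$.
  By Cayley-Hamilton, this is a norm on $W$.
  Hence, the sets
  \[
    \Delta_j \Def \{ w \in W \mid \norm{w} = 1 \text{ and } w_0,\ldots,w_j \geq \vec{0} \} \qquad (j \in \NN)
  \]
  form a descending chain of compact sets.
  Their intersection $\Delta$ is compact, too.
  It is also convex, because $\norm{w}$ is just a sum of entries if $w$ is non-negative.

  Assume $\Delta \neq \emptyset$.
  As $\sigma$ is injective and preserves non-negativity, $w \mapsto \sigma w / \norm{\sigma w}$ is a continuous map $\Delta \to \Delta$.
  By Brouwer's theorem, some $w \in \Delta$ satisfies $\sigma w = \lambda w$ with $\lambda = \norm{\sigma w} > 0$.
  So $w_n = \lambda^n w_0$ for all $n$, where $w_0 \geq \vec{0}$ and $w_0 \neq \vec{0}$.
  But then any $\vec{v}$ with $w = (CM^n\vec{v})_{n \in \NN}$ is a witness, a contradiction.

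  Therefore $\Delta = \emptyset$, and by compactness $\Delta_j = \emptyset$ for some $j$.
  Let $N \Def k + j$.
  If $\vec{x}$ satisfies the premise, then $w \Def (CM^{k+n}\vec{x})_{n \in \NN}$ lies in $W$ and $w_0,\ldots,w_j \geq \vec{0}$.
  So $w = 0$, since otherwise $w/\norm{w} \in \Delta_j$.
  In particular, $CM^k\vec{x} = w_0 = \vec{0}$.
\end{myproof}

\subsection{Deciding Constant Runtime}
\label{sec:decide}

The decision procedure for \eqref{eq:loop} is as follows.
\begin{enumerate}
  \item Homogenize the loop.
  \item As long as the current pair $(C,M)$ has a witness $\vec{v}$, delete an inequation with $\vec{c}_i\vec{v} > 0$ from the guard, and its row from $C$.
  \item Answer ``constant'' iff the guard still contains a strict inequation.
\end{enumerate}

\begin{theorem}[Constant Runtime over $\RR$]
  \label{thm:main}
  It is decidable whether a linear loop has constant runtime over $\RR$.
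  This holds for arbitrary update matrices, and in particular for those with real eigenvalues.
\end{theorem}
\begin{myproof}
  Step 2 is effective by Sect.~\ref{sec:witnesses}, and it stops after at most $m$ deletions.
  By Sect.~\ref{sec:preliminaries} and Lemma~\ref{lem:delete}, Steps 1 and 2 do not affect whether the runtime is constant.
  So consider the final loop, which has no witness.
  If all its inequations are weak, then it runs forever on the input $\vec{0}$.
  Otherwise, it contains a strict inequation $\vec{c}_i\vec{x} > 0$.
  Take $N \geq k$ from Lemma~\ref{lem:nowitness}.
  An input $\vec{x}$ that survives $N$ steps would satisfy both $\vec{c}_iM^k\vec{x} > 0$ and $CM^k\vec{x} = \vec{0}$.
  So there is no such input.
\end{myproof}

\begin{example}[Constant Runtime]
  The leading example of \cite{FGGL26} has the guard $0 \leq x + y \leq 10$ and the update $(x,y) \gets (x+1,2y)$.
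  After homogenization, the guard requires $0 \leq s_n \leq 10z$ and $z > 0$ in iteration $n$, where $s_n = x + nz + 2^ny$.
  A witness $(x,y,z)$ needs $z > 0$, since $z = 0$ would force $s_0 = 0$ and thus $C\vec{v} = \vec{0}$.
  As $z$ never changes, we get $\lambda = 1$.
  Then $s_0 = s_1 = s_2$, i.e., $z + y = z + 2y = 0$, which contradicts $z > 0$.
  So nothing is deleted, and the runtime is constant.
\end{example}

The proof of Thm.~\ref{thm:main} applies unchanged to loops with real algebraic coefficients.
For rational coefficients, surviving $N$ steps is expressed by a finite system of rational linear inequations.
Thus, a real input survives $N$ steps iff a rational one does.
As in \cite{FGGL26}, this transfers the theorem to $\QQ$.

\begin{corollary}[Constant Runtime over $\QQ$]
  \label{cor:rationals}
  It is decidable whether a linear loop has constant runtime over $\QQ$.
\end{corollary}

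\begin{remark}[Complexity]
  For rational coefficients, the procedure tests at most $m^2k$ systems \eqref{eq:lp}.
  Each of them has polynomial size, and its coefficients lie in a field $\QQ(\lambda)$ of degree at most $k$.
  Such linear programs can be solved in time polynomial in their size and in the degree of the field \cite{AB94}.
  So the procedure can be run in polynomial time.
\end{remark}

\begin{remark}[Avoiding Brouwer's Theorem]
  \label{rem:brouwer}
  The eigenvector of $\sigma$ in Lemma~\ref{lem:nowitness} can also be obtained directly.
  For $w \in \Delta$, the series $u(t) \Def \sum_{j \geq 0} t^j\sigma^jw = (\mathrm{id} - t\sigma)^{-1}w$ is a rational function of $t$.
  It is not a polynomial, since $\sigma$ is injective.
  So it has a complex pole of minimal modulus $r > 0$.
  Its coefficients are non-negative, so $\norm{u(t)} \leq \norm{u(|t|)}$ for complex $t$ with $|t| < r$, and hence $\norm{u(t)} \to \infty$ as $t \uparrow r$.
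  Now divide $u(t) - t\sigma u(t) = w$ by $\norm{u(t)}$.
  This shows that every limit point $w' \in \Delta$ of $u(t)/\norm{u(t)}$ for $t \uparrow r$ satisfies $\sigma w' = r^{-1}w'$.
\end{remark}

\section{Loops over $\ZZ$}
\label{sec:integers}

In this section, all coefficients and all inputs of \eqref{eq:loop} are integers.
This changes the problem: the loop with guard $0 < x \leq 10$ and update $x \gets 2x$ has constant runtime over $\ZZ$, but not over $\RR$.
Replacing $t > 0$ by $t - 1 \geq 0$, we write the guard as $C\vec{x} + \vec{e} \geq \vec{0}$.
This time we do not homogenize, and we use witnesses for $(C,A)$.

\begin{lemma}[Deletion over $\ZZ$]
  \label{lem:deleteZ}
  If $\vec{v}$ is a witness for $(C,A)$ with $\vec{c}_i\vec{v} > 0$, then deleting the $i$-th inequation does not affect whether the runtime over $\ZZ$ is constant.
\end{lemma}
\begin{myproof}
  Let $\vec{x} \in \ZZ^d$ survive $N$ steps after the deletion.
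  The system $CA^n\vec{u} \geq \vec{0}$, $\vec{c}_iA^n\vec{u} > 0$ for $0 \leq n \leq N$ has the real solution $\vec{v}$.
  So it has a rational solution, and by scaling it has a solution $\vec{u} \in \ZZ^d$.
  Since $\up^n(\vec{x} + t\vec{u}) = \up^n(\vec{x}) + tA^n\vec{u}$, the input $\vec{x} + t\vec{u}$ survives $N$ steps of the original loop for large $t \in \NN$.
  The other direction is trivial.
\end{myproof}

For an input $\vec{x} \in \ZZ^d$, let $\vec{g}_n \Def C\,\up^n(\vec{x}) + \vec{e}$.
We say that $\vec{x}$ \emph{repeats at} $p < q$ if it survives $q + d$ steps and
\[
  (\vec{g}_p,\ldots,\vec{g}_{p+d}) = (\vec{g}_q,\ldots,\vec{g}_{q+d}).
\]

\begin{lemma}[No Witness over $\ZZ$]
  \label{lem:nowitnessZ}
  Suppose that $(C,A)$ has no witness.
  Then the runtime over $\ZZ$ is not constant iff some $\vec{x} \in \ZZ^d$ repeats at some $p < q$.
\end{lemma}
\begin{myproof}
  Let $\vec{x}$ repeat at $p < q$.
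  With the $(d+1) \times (d+1)$ matrix $M \Def \mat{A & \vec{b} \\ 0 & 1}$, we have
  $\vec{g}_{q+n} - \vec{g}_{p+n} = (C \;\, \vec{e})\,M^n(M^q - M^p)\mat{\vec{x} \\ 1}$.
  This vanishes for $n \leq d$, and thus for all $n$ by Cayley-Hamilton.
  So every $\vec{g}_n$ occurs among $\vec{g}_0,\ldots,\vec{g}_{q-1}$, and the loop runs forever on $\vec{x}$.

  Conversely, suppose that the runtime is not constant.
  Take $N \geq d$ from Lemma~\ref{lem:nowitness} for $(C,A)$, and let $P$ be the polyhedron of all real inputs that survive $N$ steps.
  By the Minkowski-Weyl theorem \cite{Schrijver86}, $P$ is the sum of a bounded set and the cone $\{\vec{u} \mid CA^n\vec{u} \geq \vec{0} \text{ for } 0 \leq n \leq N\}$.
  On this cone, we have $CA^d\vec{u} = \vec{0}$.
  Hence, $\vec{y} \mapsto C\,\up^d(\vec{y}) + \vec{e}$ is bounded on $P$, so it maps $P \cap \ZZ^d$ into a finite set $F$.
  Let $\vec{x} \in \ZZ^d$ survive $T \Def N + d + |F|^{d+1}$ steps.
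  For $0 \leq j \leq T - N$ we have $\up^j(\vec{x}) \in P \cap \ZZ^d$, and thus $\vec{g}_{j+d} \in F$.
  So the $|F|^{d+1} + 1$ tuples $(\vec{g}_p,\ldots,\vec{g}_{p+d})$ with $d \leq p \leq T - N$ all lie in $F^{d+1}$, and two of them coincide.
  As $T - N + d \leq T$, the input $\vec{x}$ repeats.
\end{myproof}

\begin{theorem}[Constant Runtime over $\ZZ$]
  It is decidable whether a linear loop with integer coefficients has constant runtime over $\ZZ$.
\end{theorem}
\begin{myproof}
  Apply Lemma~\ref{lem:deleteZ} until $(C,A)$ has no witness.
  Then for $T = 0,1,2,\ldots$, test whether no integer input survives $T$ steps, and whether some integer input repeats at some $p < q \leq T$.
  Both tests are decidable, as they ask for integer solutions of finite linear systems \cite{Schrijver86}.
  By Lemma~\ref{lem:nowitnessZ}, exactly one of them eventually succeeds, and the runtime is constant iff it is the first one.
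\end{myproof}

\section{Related Work}
\label{sec:related}

The closest work is \cite{FGGL26}.
The problem, Thm.~\ref{thm:main} and Cor.~\ref{cor:rationals} for real eigenvalues, and the transfer from $\RR$ to $\QQ$ are due to that paper, and we know of no other proof of its main theorem.
Its approach needs real eigenvalues to bound the number of roots of closed forms.
Over $\ZZ$, it relies on one-parametric Presburger arithmetic.
Our proofs use none of its lemmas.

Our tools come from work on \emph{termination}, which is known to be decidable for linear loops over $\RR$ \cite{Tiwari04}, $\QQ$ \cite{Braverman06}, and $\ZZ$ \cite{HOW19}.
Tiwari \cite{Tiwari04} already used homogenization, and he applied Brouwer's theorem to obtain an eigenvector with a positive eigenvalue from a non-terminating loop.
This fixed point argument and the one in Remark~\ref{rem:brouwer} are classical proofs from the Perron-Frobenius theory of maps that preserve a cone (see \cite{BP94} for this theory).
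Eigenvectors and geometric sequences also serve as certificates of non-termination in \cite{Li17,LH18,NT26}.
Passing from states to sequences of guard values amounts to factoring out the subspace that the guard cannot observe.
This is standard in linear systems theory, and a quotient of this kind is applied to loops in \cite{RMM14}.

Recently, Karimov, Ouaknine, and Worrell \cite{KOW26} decided termination of non-deterministic linear constraint loops over $\RR$.
Their induction also discards the constraints that have slack along a suitable run, and later restores them by adding that run.
Since they construct infinite runs, the added run has to outgrow the other one, and much of their work goes into controlling growth rates.
In Lemma~\ref{lem:delete}, only finitely many iterations matter, so a large factor $t$ is enough.
For instance, the first witness in Ex.~\ref{ex:delete} grows more slowly than the second one.

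If the guard describes a compact set, then termination and constant runtime coincide by compactness.
Explicit runtime bounds for this case are given in \cite{DLOW20}.

\section{Conclusion}
\label{sec:conclusion}

Decidability of constant runtime over $\RR$ and $\QQ$ follows from two observations.
A witness makes an inequation irrelevant, and without a witness, any strict inequation bounds the runtime.
Neither observation depends on the eigenvalues being real, and with an additional pigeonhole argument they also settle the problem over $\ZZ$.
Our procedure does not output a bound on the runtime.
As in \cite{FGGL26}, the least bound can be found by unrolling the loop once its existence is known.
We have not implemented the procedure, and we do not treat loops with initial conditions, which would be needed for the application to multiphase-linear ranking functions.

\end{document}
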